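\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{\bf Competitive Lotka-Volterra Dynamics with Jumps:\\ Coexistence on a Nowhere Dense Set\\ of Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether coexistence in the $n$-species competitive Lotka-Volterra model with environmental noise and jumps is governed by a sharp threshold, and show that for $n\ge25$ it is not. We construct an open box of growth rates and competition coefficients with the following properties, for every nondegenerate noise of Brownian and compound Poisson type with bounded logarithmic jumps. (a) On a nowhere dense set that fills an arbitrarily large fraction of the volume of the box, the solution converges in total variation to a unique invariant measure under which all species are present. (b) On an open dense subset of the box, the smallest population tends to zero almost surely. (c) Consequently, the sign of an almost everywhere continuous function of the coefficients cannot decide coexistence, even after a null set of critical cases is discarded.

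\medskip
\noindent{\bf Keywords.} Lotka-Volterra Model, Jumps, Invariant Measure, Stochastic Persistence, Extinction, Invasion Rate, Fluid Limit.

\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 92D25, 60J60, 60J76, 37H30.
\end{abstract}

\section{Introduction}
Competition among $n$ species is classically described by
\[
\frac{dX(t)}{dt}=\diag(X_1(t),\dots,X_n(t))\,[a-BX(t)],
\]
where $X_i$ is the size of population $i$, $a_i$ is its growth rate, and the entry $b_{ij}$ of $B$ measures how strongly species $j$ inhibits species $i$. To account for environmental fluctuations and sudden shocks, Bao, Mao, Yin and Yuan \cite{bmyy} introduced a model with jumps, whose time-homogeneous form is
\begin{equation}\label{model}
dX(t)=\diag(X(t^-))\Big[(a-BX(t))dt+\sigma\,dW(t)+\int_{\mathbb Y}\gamma(u)\tilde N(dt,du)\Big].
\end{equation}
Here $W$ is a standard Brownian motion (scalar in \cite{bmyy}, of any dimension here), and $\tilde N$ is an independent compensated Poisson measure with characteristic measure $\lambda$. They obtained a unique invariant measure for one species and left the case of several species open.

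Much of the later work looks for a sharp threshold between coexistence and extinction. Put
\begin{equation}\label{r}
r_i:=a_i-\tfrac12(\sigma\sigma^T)_{ii}-\int_{\mathbb Y}\big(\gamma_i(u)-\ln(1+\gamma_i(u))\big)\lambda(du).
\end{equation}
If a subcommunity $S$ is stationary and $B_{SS}$ is invertible, a rare species $i$ grows at the \emph{invasion rate} $r_i-B_{iS}B_{SS}^{-1}r_S$. For Brownian noise, finitely many strict inequalities in these rates settle the question, apart from a null set of critical parameters, for two species (Nguyen and Yin \cite{ny}) and for three (Hening, Nguyen and Schreiber \cite{hns}). In any dimension, Hening and Nguyen \cite{hn} and Bena\"{\i}m \cite{b} give sufficient conditions in terms of invasion rates, and Ramirez Osorio \cite{ro} gives a sharp criterion for Volterra-Lyapunov stable interactions. Models with jumps are treated by Videla \cite{v} and by Ferragu, Marguet and Smadi \cite{fms}. These results suggest that in every dimension coexistence should be described, up to a null set, by an open condition on the coefficients. We prove that this is false.

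We assume throughout:
\begin{description}
\item[(A)] $b_{ii}>0$, $b_{ij}\ge0$, $\lambda(\mathbb Y)<\infty$, $\gamma_i>-1$, and $\ln(1+\gamma_i)$ is bounded.
\item[(N)] Either $\sigma\sigma^T$ is positive definite, or the image of $\lambda$ under $u\mapsto(\ln(1+\gamma_i(u)))_{i\le n}$ dominates a positive multiple of Lebesgue measure near $0\in\R^n$.
\end{description}
Thus nondegenerate diffusions without jumps are covered, and so are models with jumps and a scalar Brownian motion. Our parameter is $\Theta=(r,B)$, which for a fixed noise is a translate of $(a,B)$. Write $\R^n_+=(0,\infty)^n$.

\begin{definition}
Eq.~\eqref{model} exhibits \emph{coexistence} if it has a unique invariant probability measure on $\R^n_+$ and the law of $X(t)$ converges to it in total variation for every $X(0)\in\R^n_+$. It exhibits \emph{extinction} if $\min_iX_i(t)\to0$ a.s.\ for every $X(0)\in\R_+^n$.
\end{definition}

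The first property is the strong stochastic persistence of \cite{hn}. The second is convergence to the boundary of the orthant, and it excludes an invariant probability measure on $\R^n_+$. As in the cycle of May and Leonard \cite{ml}, the identity of the rarest species may keep changing.

Our results, collected in Theorem \ref{main} and Corollary \ref{cor}, concern an open box $U$ of parameters with $n\ge25$, in which all $n+n^2$ coefficients vary freely:
\begin{itemize}
\item Coexistence holds on a nowhere dense subset of $U$ that has almost the full volume of $U$. Neither this set nor $U$ depends on the noise.
\item For each noise, extinction holds on an open dense subset of $U$.
\item The coexistence region therefore differs from every open set by a set of positive measure. In particular it has no almost everywhere description by finitely many strict inequalities in the invasion rates.
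\end{itemize}

The closest earlier result known to us is due to Hofbauer and Schreiber \cite{hs}. They found an open set of deterministic ecological vector fields in which permanence and boundary attractors are both dense. That result is topological, allows general nonlinear perturbations, and uses a chaotic attractor in a face. Here the equations are of Lotka-Volterra type, the noise is nondegenerate, and the fragile parameters have positive measure. The picture resembles Jakobson's theorem for the quadratic family \cite{j}. We borrow several ideas from queueing theory: fluid limits \cite{dw,d} and their possible randomness \cite{f}, the programming of a Skorokhod problem by a cyclic clock (Gamarnik and Katz \cite{gk}), and Bramson's observation \cite{br} that noise can push a process off a divergent fluid path.

The mechanism is as follows. Near the boundary the community runs through cycles whose length is comparable to $R\approx-\ln\min_iX_i$. Two bistable pairs of species act as coins. A random word $w$ of tosses is converted into a number $h_w$, and meanwhile $R$ shrinks. Then $h_w$ is iterated by an expanding map, and $R$ grows as long as the orbit stays in a small set. Finally the memory is erased. Coexistence holds if no orbit stays longer than the length of its word, which is a condition of Diophantine type. A single very long stay forces extinction.

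\section{Logarithmic Coordinates and Fluid Limits}
We write $|\cdot|$ for the maximum norm, $z^-$ for the negative part, $z_S=(z_i)_{i\in S}$, and $K$ for constants that may change from line to line. Parameters range over a compact set with $r_i>0$, $b_{ii}>0$, $b_{ij}\ge0$. Call $Z_i=-\ln X_i$ the \emph{depth} of species $i$. By the It\^o formula,
\begin{equation}\label{Z}
Z(t)=Z(0)-rt+BY(t)+L(t),\qquad Y_i(t)=\int_0^te^{-Z_i(s)}ds,
\end{equation}
where $L(t)=-\sigma W(t)-\int_0^t\int_{\mathbb Y}\ln(1+\gamma)\,d\tilde N$ is a centered L\'evy process with bounded jumps.

\begin{lemma}\label{apriori}
For every c\`adl\`ag path $L$, Eq.~\eqref{Z} has a unique global solution. With $K$ independent of $L$, and $s\le t$,
\begin{gather}
Z_i(t)\ge Z_i(s)-K(t-s)-\osc_{[s,t]}L,\qquad Z_i(t)\ge-K-\osc_{[t-1,t]}L\quad(t\ge1),\label{low}\\
|Y(t)-Y(s)|+|Z(t)-Z(s)|\le K\big(|Z(s)^-|+t-s+\osc_{[s,t]}L\big).\label{inc}
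\end{gather}
\end{lemma}
\begin{proof}
The function $Z-L$ solves an ordinary differential equation with locally Lipschitz coefficients. The first bound follows from $B\ge0$. For the second, integrate $\frac{d}{dt}e^{Z_i-L_i+r_it}\ge b_{ii}e^{-L_i+r_it}$ over $[t-1,t]$. Let $t'$ be the supremum of the times in $[s,t]$ at which $Z_i\le0$, with $t'=s$ if there are none. Then $Y_i(t)-Y_i(t')\le t-s$, and by \eqref{Z}
\[
b_{ii}(Y_i(t')-Y_i(s))\le Z_i(s)^-+r_i(t-s)+\osc_{[s,t]}L.
\]
This gives \eqref{inc}, which also excludes explosion.
\end{proof}

\begin{lemma}\label{noise}
Let {\bf(A)} and {\bf(N)} hold.
\begin{description}
\item[(1)] For large $R$, with probability at least $1-R^{-3}$,
\begin{equation}\label{mod}
|L(t)-L(s)|\le R^{1/100}(1+\sqrt{t-s}),\qquad 0\le s\le t\le R^2.
\end{equation}
\item[(2)] For $\delta>0$ there is $D$ such that $\PP(|L(t)|\le D+\delta t\text{ for all }t)\ge1/2$.
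\item[(3)] Given $\xi\in\R^n$ and $D,\epsilon>0$, there are $t\in(0,\epsilon)$ and an event of positive probability, determined by $L$ on $[0,t]$, on which $|Z(t)-Z(0)-\xi|\le\epsilon$ for all parameters and all $Z(0)$ with $|Z(0)^-|\le D$.
\item[(4)] There are $t_*>0$ and a ball $O$ such that $\PP_z(Z(t_*)\in\cdot)\ge c\Leb(\cdot\cap O)$, with $c>0$ uniform for $z$ in compact sets.
\item[(5)] If a Borel set $\Sigma$ meets every line parallel to the $i$th axis in a set of diameter at most $D$, where $D\ge1$, then $\PP(L(t)\in\Sigma)\le KDt^{-1/2}$ for $t\ge1$.
\end{description}
\end{lemma}
\begin{proof}
We have $\EE\sup_{s\le t}|L(s)|^k\le K_kt^{k/2}$ for $t\ge1$ and all $k$. So (1) follows from a union bound over intervals with integer endpoints. Part (2) is the strong law of large numbers. In the second case of {\bf(N)}, $L$ has an independent compound Poisson component whose jumps are uniform on a cube centered at $0$. We call these cube jumps.

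(3) For small $t$ the event $\{|L(t)-\xi|\le\epsilon/2,\ \sup_{[0,t]}|L|\le|\xi|+1\}$ has positive probability: use the Brownian part, or finitely many cube jumps. On this event \eqref{low} bounds the drift of $Z$ by a constant independent of $t\le1$. Now take $t$ small.

(4) By (3) and a finite covering, it suffices to prove the bound for $z$ in a fixed small ball around $0$ and each $t\in(0,t_*]$. If $\sigma\sigma^T$ is positive definite, condition on the absence of jumps. The resulting elliptic diffusion, killed on leaving a ball, has a positive continuous density. Otherwise condition on a small Brownian path and on exactly one jump, which is a cube jump. For small $t_*$ the map from that jump to $Z(t)$ is $C^1$-close to the identity, so $Z(t)$ has a density bounded below on a fixed ball.

(5) In the first case $L(t)$ has an independent Gaussian summand along the $i$th axis with variance $ct$. In the second case there are at least $ct$ cube jumps, except with probability $K/t$. Given their number, the sum of their $i$th coordinates is independent of everything else and has density at most $Kt^{-1/2}$.
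\end{proof}

\begin{definition}
Let $A$ be a set of species. A \emph{fluid path without $A$} is a Lipschitz pair $(z,y)$ such that $z(t)=z(0)-rt+By(t)$, $y$ is nondecreasing, $y(0)=0$, and
\[
y_i\equiv0\quad(i\in A),\qquad z_i\ge0\ \text{ and }\ \int z_i\,dy_i=0\quad(i\notin A).
\]
For $A=\emptyset$ we simply say fluid path.
\end{definition}

At almost every time, $\dot y_i>0$ implies $z_i=\dot z_i=0$. Hence $\dot y_i\le r_i$, and all velocities are bounded. Fluid paths are invariant under simultaneous scaling of space and time. Fix a compact set $\cP$ of parameters and let $\cP_\delta$ be its $\delta$-neighborhood within $\{B\ge0\}$. \emph{Fluid paths always refer to parameters in $\cP$.}

\begin{lemma}\label{fluid}
Consider a sequence of solutions of \eqref{Z} with parameters in $\cP_\delta$, where $\delta\to0$, and a sequence of scales $\Lambda\to\infty$. Suppose that $|Z(0)^-|+\osc_{[0,T\Lambda]}L=o(\Lambda)$, and that $Z_i\ge1/\delta$ on $[0,T\Lambda)$ for $i\in A$. Then, along a subsequence, $Z(0)/\Lambda\to z(0)\in[0,\infty]^n$ and
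\[
\Lambda^{-1}\big(Z(\Lambda t)-Z(0),\,Y(\Lambda t)\big)\to\big(z(t)-z(0),\,y(t)\big)
\]
uniformly on $[0,T]$, for a fluid path without $A$. Here infinite coordinates of $z(0)$ are replaced by any sufficiently large number.
\end{lemma}
\begin{proof}
By \eqref{low}, $|Z^-|=o(\Lambda)$ uniformly on $[0,T\Lambda]$. By \eqref{inc}, a subsequence of the rescaled increments converges uniformly to a Lipschitz limit. This limit is nonnegative and satisfies the linear equation for a parameter in $\cP$. If $i\in A$, or if $z_i>0$ on a closed interval, then $e^{-Z_i}\to0$ there, so $y_i$ is constant.
\end{proof}

The next lemma transfers properties of fluid paths to all nearby parameters. Its errors are of the size of the noise and do not grow with the length of the time interval. Let $V(z)$ be a maximum of terms $|z_i|$ and $|z_i\wedge z_j|$ with $i,j\notin A$.

\begin{lemma}\label{transfer}
For small $\delta$ there is $K_0$ such that the following holds whenever $\Theta\in\cP_\delta$, $E\ge1$, and $Z_j\ge1/\delta$ on $[s,t)$ for all $j\in A$.
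\begin{description}
\item[(1)] Assume that, for some $T$, every fluid path without $A$ with $V(z(0))\le1$ has $V(z(T))=0$. If $|L(t)-L(v)|\le E+\delta(t-v)$ for $v\in[s,t]$, and $t-s\ge K_0(V(Z(s))+|Z(s)^-|)$, then $V(Z(t))\le K_0E$.
\item[(2)] Assume that every fluid path without $A$ with $V(z(0))=0$ has $z_i(1)-z_i(0)\ge1$. If $|L(v)-L(s)|\le E+\delta(v-s)$ for $v\in[s,t]$, and $V(Z(s))+|Z(s)^-|\le E$, then $Z_i(t)-Z_i(s)\ge(t-s)/2-K_0E$.
\end{description}
\end{lemma}
\begin{proof}
(1) Arguing by contradiction with Lemma \ref{fluid}, we find $\epsilon>0$ such that, for $\delta\le\epsilon$, $\Lambda\ge1/\epsilon$ and $[v,v+T\Lambda]\subset[s,t]$,
\[
V(Z(v))\le\Lambda,\quad |Z(v)^-|+\osc_{[v,v+T\Lambda]}L\le\epsilon\Lambda\quad\Longrightarrow\quad V(Z(v+T\Lambda))\le\Lambda/2.
\]
Apply this successively with $v_j=t-2^{-j}(t-s)$ and $\Lambda_j=(t-v_j)/(2T)$. For small $\delta$ and large $K_0$, the hypotheses hold as long as $\Lambda_j\ge KE$. Indeed, $Z(v_0)^-$ is controlled by assumption, and $Z(v_j)^-$ for $j\ge1$ by \eqref{low}. At the first $j$ with $\Lambda_j<KE$, the quantities $V(Z(v_j))$, $|Z(v_j)^-|$ and $t-v_j$ are $O(E)$, and \eqref{inc} gives the claim.

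(2) If $t-s\ge KE$ with $K$ large, argue by contradiction with Lemma \ref{fluid} and $\Lambda=t-s$. Otherwise use \eqref{low}.
\end{proof}

\section{Construction of the Community}
We define a segment $\cP=\{\Theta_\theta:0\le\theta\le1\}$ and study its fluid paths. All diagonal entries of $B$ equal $1$. We say that $j$ \emph{inhibits} $i$ with weight $b_{ij}$, and entries that are not mentioned are $0$. There are five clock species and twenty network species. If $n>25$, the remaining species have $r_i=1$ and do not interact.

\subsection{The Clock}
The species $c_1,\dots,c_5$ have growth rates $1,1,1,4,5$. With weight $2$, $c_2$ inhibits $c_1$, $c_3$ inhibits $c_2$, and $c_1$ inhibits $c_3$. Both $c_1$ and $c_2$ inhibit $c_4$ with weight $5$, and $c_4$ inhibits $c_5$ with weight $1$.

Start with $z_{c_2}=R>0$ and all other clock depths zero. The fluid path of the clock is then unique and periodic. We call one period a \emph{cycle of radius $R$}. It has four phases, each of which ends when one species \emph{arrives} at depth zero:
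\[
\begin{array}{c|c|c|c|c|c|c}
\text{phase }j&\text{length}&(\dot y_{c_1},\dots,\dot y_{c_5})&\text{arrives}&\dot z_i=1&A_j&C_j\\\hline
1&R&(1,0,0,0,5)&c_2&c_3,c_4&\{c_2\}&\{c_1,c_5\}\\
2&R&(0,1,0,0,5)&c_3&c_1,c_4&\{c_3\}&\{c_2,c_5\}\\
3&R/2&(0,0,1,0,5)&c_4&c_2&\{c_1,c_4\}&\{c_3,c_5\}\\
4&R/2&(0,0,1,4,1)&c_1&c_2&\{c_1\}&\{c_3,c_4,c_5\}
\end{array}
\]
The last two columns define sets $A_j$ and $C_j$. The $n-25$ extra species are added to every $C_j$.

Given vectors $\rho^1,\rho^2$ and $\rho^3\le\rho^4$ indexed by the network species, put
\[
b_{ic_5}=(\rho^4_i-\rho_i^3)/4,\qquad b_{ic_j}=r_i-\rho_i^j-5b_{ic_5}\quad(j=1,2,3),
\]
with $r_i>0$ so large that these entries are nonnegative. In phase $j$ the network then obeys
\begin{equation}\label{net}
\dot z_i=-\rho_i+\sum_{l\in\text{network}}b_{il}\dot y_l
\end{equation}
with $\rho=\rho^j$. It thus suffices to specify the $\rho^j$ and the weights within the network. Let $\bar\rho=(\rho^1+\rho^2)/3+(\rho^3+\rho^4)/6$ be the average over a cycle.

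Under \eqref{net} we have $\dot y_i\le\rho_i^+$. So a species whose \emph{margin} $\rho_i-\sum_{l\ne i}b_{il}\rho_l^+$ is positive loses depth at least at that rate until it reaches zero, and then stays there. We call $i$ \emph{suppressed} in phase $j$ if $\rho^j_i=-1$, or if $i$ is listed in the fifth column of the table. A suppressed species has $\dot y_i=0$ and $\dot z_i\ge1$.

\subsection{The Network}
Fix $\mu\ge2^{40}$ and let
\begin{equation}\label{psi}
\psi(x)=\tfrac23(x^-\wedge36)+(15-\mu|x-11|)^+-\tfrac23\big((x-36)^+\wedge54\big).
\end{equation}
Then $-36\le\psi\le24$, and $\psi$ has seven corners $x_j$, namely $-36$, $0$, $11$, $11\pm15/\mu$, $36$, $90$. If $\omega_j$ is the jump of $\psi'$ at $x_j$, then
\begin{equation}\label{omega}
\psi(x)=-36+\sum_j\omega_j(x_j-x)^+,\qquad\sum_j\omega_j=0.
\end{equation}

The network consists of two \emph{registers} $G,H$, two \emph{coins} $(p_l,q_l,u_l)$ with $l=1,2$, and species $m_1,m_2$, $d_1,\dots,d_7$, $o_0,o_1,o_2$. Within each coin the interaction matrix is
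\[
\Gamma=\begin{pmatrix}1&2&4\\2&1&0\\0&1&1\end{pmatrix}.
\]
The other interactions are as follows, with weight $1$ unless stated otherwise.
\begin{itemize}
\item $H$ inhibits $p_1$, $p_2$ and $m_1$.
\item $m_1,G,q_1,q_2$ inhibit $m_2$ with weights $1,\ 1,\ 87+\theta,\ 3/2$.
\item $m_2$ inhibits each $d_j$, and $d_j$ inhibits $o_0$ with weight $\omega_j^-$ and $o_1$ with weight $\omega_j^+$.
\item $o_0$ inhibits $o_1$, $o_1$ inhibits $o_2$ and $H$, and $o_2$ inhibits $G$.
\end{itemize}
The vectors $\rho^j$ are chosen independently of $\theta$, so only the entry $b_{m_2q_1}$ depends on $\theta$.

\emph{Phase 1.} Let $\rho^1_i$ be $40$ for $G,H$; $41$ for $p_1,p_2,m_1$; $1$ for $q_1,q_2$; $200$ for $m_2$; and $-1$ for all other species.

\emph{Phase 2.} Let $\rho^2_i=-1$ for the six coin species and $m_1,m_2$, and let $\rho^2_{d_j}=160-x_j$. Then choose the rates of $o_0,o_1,o_2,G,H$ in this order so that each has margin $2$.

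\emph{Phases 3 and 4.} Let $K_1\ge1$ bound all $|\dot z_i|$ under \eqref{net} with $\rho=\rho^1$ or $\rho^2$. Put $K_2=2K_1(1+\sum_j|\omega_j|)$ and $\nu=100K_2$, and set
\[
\rho^3_G=\rho^3_H=-1,\qquad\rho^4_G=2\nu-67,\qquad\rho_H^4=2\nu+77.
\]
For the other species we take $\rho_i^3=\rho_i^4$. Call
\[
z_{p_l}+z_{q_l}+8z_{u_l}\ \ (l=1,2),\quad z_{m_1},\quad z_{m_2},\quad z_{d_1},\dots,z_{d_7},\quad z_{o_0}
\]
the \emph{upstream quantities}. We arrange the following.
\begin{equation}\label{up}
\parbox{0.82\textwidth}{Under each of $\rho^3,\rho^4,\bar\rho$, every upstream quantity decreases at rate at least $200K_1$ while it is positive.}
\end{equation}
To this end give each coin the rates $M\varrho$, where $\varrho=(4,1,1)^T$ and $M$ is large. The vectors $v\ge0$ that have a zero entry and satisfy $v_i(\varrho-\Gamma v)_i=0$ for all $i$ are $0$, $(4,0,0)$, $(0,1,0)$ and $(0,0,1)$. For these, $(1,1,8)(\varrho-\Gamma v)$ equals $13,1,2,1$. While the depth vector of a coin is nonzero, its $\dot y/M$ (or $3\dot y/M$ under $\bar\rho$) is bounded, has a zero entry, and satisfies the same equations up to $O(1/M)$, because $\dot y_H$ is bounded independently of $M$. By compactness, $z_p+z_q+8z_u$ decreases at rate at least $M/6$ when $M$ is large. Next choose the rates of $m_1,m_2,d_j,o_0$ in this order so that all their margins are at least $200K_1$. This gives \eqref{up}.

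Finally put $\rho^3_{o_1}=\nu+\rho^3_{o_0}+\sum_j\omega_j\rho^3_{d_j}$ and $\rho^3_{o_2}=2\nu$, and define $\zeta=z_{o_1}-z_{o_0}-\sum_j\omega_jz_{d_j}$. Since $\sum_j\omega_j=0$, Eq.~\eqref{net} gives
\begin{equation}\label{zeta}
\dot\zeta=\dot y_{o_1}-\Big(\rho_{o_1}-\rho_{o_0}-\sum_j\omega_j\rho_{d_j}\Big).
\end{equation}
In phases 3 and 4 we therefore have $\dot\zeta=\dot y_{o_1}-\nu$ and $\dot z_{o_2}-\dot\zeta=\dot y_{o_2}-\nu$.

\subsection{The Fluid Paths}
\begin{lemma}\label{cycle}
Let a fluid path start from $z_{c_2}=1$, $z_G=g$, $z_H=h$ with $g,h\in[0,35]$, all other depths being zero. Put $\kappa_l=y_{q_l}(1)\in[0,1]$ and
\begin{equation}\label{x}
x=h-g+(87+\theta)\kappa_1+\tfrac32\kappa_2.
\end{equation}
Then $y_{m_1}(1)=1+h$, and $z(3)$ has the same form as $z(0)$, with
\begin{equation}\label{map}
g'=(-\psi(x)-2)^+,\qquad h'=(\psi(x)-2)^+.
\end{equation}
On a final subinterval of phase $j$ the depths vanish on the set $S_j$ that consists of $C_j$ and
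\begin{description}
\item[$j=1$:] $G,H,m_1,m_2$, also $p_l$ if $y_{q_l}(1)=0$, and $q_l$ if $y_{p_l}(1)=0$;
\item[$j=2$:] $G,H,o_0,o_1,o_2$, and the $d_i$ with $x_i<x$;
\item[$j=3$:] all network species except $G,H$;
\item[$j=4$:] the same network species as for $j=3$, also $H$ if $\psi(x)<2$, and $G$ if $\psi(x)>-2$.
\end{description}
If $y_{p_l}(1)=0$, then $\kappa_l=1$. The value $\kappa=(0,0)$ is always possible, and for $h=0$ so is every $\kappa\in\{0,1\}^2$.
\end{lemma}
\begin{proof}
In phase 1 the registers have no active inhibitor in the network. They reach zero by time $7/8$, and $y_G(1)=40-g$, $y_H(1)=40-h$. The species $m_1,m_2$ have positive margins and stay at zero. So $y_{m_1}(1)=1+h$ and $y_{m_2}(1)=159-x$. Thus each $d_j$ ends at depth $160-x$, and each $o_j$ at depth $1$. Each coin obeys
\begin{equation}\label{pq}
\dot z_p=-41+\dot y_H+\dot y_p+2\dot y_q,\qquad \dot z_q=-1+2\dot y_p+\dot y_q,
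\end{equation}
where $\dot y_H\le40$, with equality once $z_H=0$. The assertions about the coins follow from \eqref{pq}.

In phase 2 the $o_j$ reach zero by the middle of the phase, the registers stay at zero, and $d_j$ ends at depth $(x_j-x)^+$. By \eqref{omega}, phase 3 starts with $\zeta=-\psi(x)-36$.

Measure time from the start of phase 3. The upstream quantities start at no more than $20K_1$, so they vanish from time $1/10$ on. Also $|z_{o_1}-\zeta|\le K_2$ throughout. Since $\dot\zeta=-\nu$ while $z_{o_1}>0$, we get $z_{o_1}\le3K_2$, and $z_{o_1}=0$ from time $2/10$ on. In the same way $|\zeta|\le4K_2$ gives $z_{o_2}\le9K_2$, and $z_{o_2}=0$ from time $3/10$ on. Hence the increments of $y_{o_1}$ and $y_{o_2}$ over phase 3 are $\nu/2\pm(\psi(x)+36)$, and this phase ends with
\[
z_H=\tfrac{1+\nu}2+\psi(x)+36,\qquad z_G=\tfrac{1+\nu}2-\psi(x)-36.
\]
In phase 4 these depths decrease at rates $\nu+77$ and $\nu-67$ until they reach zero. This gives \eqref{map}.
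\end{proof}

\begin{lemma}\label{all}
Every fluid path reaches either $0$ or a positive multiple of an initial state of Lemma \ref{cycle}.
\end{lemma}
\begin{proof}
The depths of $c_1,c_2,c_3$ decrease until one of them vanishes. Their sum $R$ is constant from then on.

Suppose $R>0$. The depth of $c_4$ gains $2R$ and can lose $4R$ per period, and $c_5$ loses depth at rate at least $1$. So the clock eventually follows the table. By \eqref{up}, in each cycle every upstream quantity either drops by a fixed amount or ends at zero. Once these all vanish at the ends of cycles, the estimates of the preceding proof give the same alternative for $o_1$, and then for $o_2$. After that, the computation of \eqref{map}, with $x$ defined by $y_{m_2}(1)=159-x$, gives $g'\le(g-40)^++34$ and $h'\le(h-40)^++22$ for all $g,h\ge0$. Eventually $g,h\le35$.

Suppose $R=0$. Eventually $(\dot y_{c_1},\dots,\dot y_{c_5})=(1,1,1,2,13)/3$, and \eqref{net} holds with $\bar\rho$. The upstream quantities reach zero by \eqref{up}. By \eqref{zeta}, first $o_1$, then $o_2$, and then $G$ and $H$ obey equations $\dot z_i=\dot y_i-v_i$ with constants $v_i$. Integrating the same linear identities over the periodic path $g=h=0$, $\kappa=(0,0)$ shows that $v_i$ is the mean of $\dot y_i$ along that path. This mean is positive, so these depths also reach zero.
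\end{proof}

\begin{lemma}\label{hyp}
The assumptions on fluid paths in Lemma \ref{transfer} hold in the following cases, where $p,q$ belong to one coin.
\begin{description}
\item[(a)] Part (1), with $V=|z_{S_j}|$ and $A=A_j$. For $j=1$, add to $A$ the partner $q_l$ or $p_l$ of each coin species in $S_1$.
\item[(b)] Part (2), with $V=|z_{C_j}|$, $A=A_j$, and $i$ suppressed in phase $j$.
\item[(c)] Part (2), with $V=|z_{C_1\cup\{p\}}|$, $A=\{c_2,q\}$, $i=q$; and with $V=|z_{C_1\cup\{H,q\}}|$, $A=\{c_2,p\}$, $i=p$.
\item[(d)] Both parts, with $V=|z_{C_1\cup\{p\}}|$, $A=\{c_2,H\}$, $i=q$.
\item[(e)] Part (1), with $V=|z_{C_1\cup\{H\}}|\vee|z_p\wedge z_q|$ and $A=\{c_2\}$.
\end{description}
\end{lemma}
\begin{proof}
Without $A_j$, the species of $C_j$ reach zero in the order listed and stay there. From then on the clock has the velocities of phase $j$, whatever the other depths are. This proves (b). For (a), the other species of $S_j$ then reach zero one after another, by their margins, \eqref{pq}, \eqref{up} and \eqref{zeta}, as in the proof of Lemma \ref{cycle}. Velocities are bounded, so the total time is at most $K|z_{S_j}(0)|$. Cases (c)--(e) follow from \eqref{pq}. In (d) use $\dot y_q\le1$. In (e), once $z_H=0$, both depths decrease at rate $1$ as long as both are positive.
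\end{proof}

From now on $\delta$ and $K_0$ are fixed so that Lemma \ref{transfer} applies in all these finitely many cases.

\section{One Cycle of the Stochastic Dynamics}
\subsection{The Return Map}
\begin{definition}
A point $z$ is a \emph{section state} of radius $R=z_{c_2}\ge1$ if
\[
\tfrac12R^{1/8}\le z_{c_1}\le2R^{1/8},\qquad-R^{1/16}\le z_G,z_H\le35R,\qquad|z_i|\le R^{1/16}\ \text{ for all other }i,
\]
and at least one register is \emph{empty}, meaning that its depth is at most $R^{1/16}$. We write $g=z_G/R$ and $h=z_H/R$.
\end{definition}

Start \eqref{Z} from a section state. Let $t_0=0$, and let $t_j$ be the first time after $t_{j-1}$ at which the arriving species of phase $j$ has depth at most $R^{1/8}$. Primes refer to the state $Z(t_4)$. We say that coin $l$ \emph{shows} $\kappa_l=0$ if $Z_{q_l}\ge R^{1/8}$ on $[R^{0.3},t_1]$, and shows $\kappa_l=1$ if this holds for $p_l$. That species is the \emph{loser}. The cycle is \emph{quiet} if
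\[
|L(t)-L(s)|\le R^{1/50}(1+\sqrt{t-s}),\qquad0\le s\le t\le4R.
\]
For large $R$ this implies $|L(t)-L(s)|\le R^{1/20}+\delta(t-s)$. For a general parameter $\Theta$, put $\theta=b_{m_2q_1}-87$. All statements in this subsection are deterministic, so their constants do not depend on the law of $L$.

\begin{lemma}\label{one}
Let $\epsilon\in(0,1/4)$. If $\Theta$ is close enough to $\cP$ and $R$ is large, every quiet cycle has these properties.
\begin{description}
\item[(1)] Up to time $t_4$, the path $(Z(Rt),Y(Rt))/R$ is within $\epsilon$ of a fluid path as in Lemma \ref{cycle}, and the $t_j/R$ are within $\epsilon$ of the ends of its phases. Moreover $Z(t_4)$ is a section state.
\item[(2)] $|Z_{C_j}|\le2R^{1/8}$ at times $t_{j-1}$ and $t_j$. If $i\in A_j$ or $i$ is suppressed in phase $j$, then $Y_i(t_j)-Y_i(t_{j-1})=O(R^{1/8})$.
\item[(3)] If the coins show $\kappa$ and $x$ is given by \eqref{x}, then $|h'-(\psi(x)-2)^+|\le1/4$. At time $t_4$, $H$ is empty if $\psi(x)\le1$, and $G$ is empty if $\psi(x)\ge-1$.
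\end{description}
\end{lemma}
\begin{proof}
Take any sequence of quiet cycles with $\Theta\to\cP$ and $R\to\infty$. It suffices to prove the claims along a subsequence. By Lemma \ref{fluid} we may assume convergence to a fluid path as in Lemma \ref{cycle}. An arriving species has positive fluid depth until the end of its phase. It cannot stay above $R^{1/8}$ for a further time of order $R$, since its fluid depth would then become negative. So the $t_j/R$ converge to the ends of the phases.

Apply Lemma \ref{transfer}(1), through Lemma \ref{hyp}(a), on a final subinterval of phase $j$, where $Z_{S_j}=o(R)$. We obtain
\begin{equation}\label{end}
|Z_{S_j}(t_j)|\le K_0R^{1/20},
\end{equation}
where $S_1$ is now taken to contain a coin species only if its partner is a loser. The set $S_4$ contains at least one register. Hence \eqref{end}, \eqref{low} and \eqref{map} show that $Z(t_4)$ is a section state.

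The first claim of (2) follows from \eqref{end} and the definition of the $t_j$. By Lemma \ref{hyp}(b), a suppressed species has depth at least $(t-t_{j-1})/2-KR^{1/8}$ in phase $j$. Species of $A_j$ have depth at least $R^{1/8}$. With \eqref{inc} this proves (2). Finally, a loser has $y_i(1)=0$ in the limit. So the limit path has the same $\kappa$, and (3) follows from \eqref{map} and \eqref{end}.
\end{proof}

\begin{lemma}\label{return}
Let $\Theta$ be close enough to $\cP$, let $\Lambda=|Z(0)|$ be large, and let \eqref{mod} hold with $R=\Lambda$. Then by time $K\Lambda$ the path reaches $\{|z|\le\Lambda/2\}$ or a section state, and $|Z|\le K\Lambda$ until then.
\end{lemma}
\begin{proof}
The bound on $|Z|$ follows from \eqref{inc} and the bound on the time. If the latter fails, there is a sequence with $\Theta\to\cP$ and $\Lambda\to\infty$ whose $k$th path reaches neither set before time $k\Lambda$. By Lemma \ref{apriori}, $|Z(1)|\le K\Lambda$ and $|Z(1)^-|=o(\Lambda)$. So, starting at time $1$, a subsequence converges locally uniformly to a fluid path on $[0,\infty)$. This path cannot reach $0$. By Lemma \ref{all} it contains a multiple of a cycle of Lemma \ref{cycle}. The proof of \eqref{end} for $j=4$ then gives a section state near the end of that cycle, a contradiction.
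\end{proof}

Put
\[
J=[8,34],\qquad I_\pm=\{h:\ 1/\mu<\pm(h-11)<3/\mu\},\qquad I=I_+\cup I_-.
\]
We need precise formulas in the following cases:
\[
\text{(i)}\ z_H\le R^{1/4},\ g\le34,\ \kappa_1=1;\qquad\text{(ii)}\ g\in J,\ \kappa_1=0;\qquad\text{(iii)}\ h\in I_\pm,\ \kappa=(0,0).
\]
Each is split in two according to the value of $\kappa_2$ or the sign.

\begin{lemma}\label{linear}
In each of these six cases there are matrices $P_j$ and row vectors $l_j$, rational in $\Theta$ and without poles near $\cP$, such that for $\Theta$ near $\cP$ every quiet cycle of large radius satisfies
\begin{equation}\label{lin}
\binom{t_j-t_{j-1}}{Z(t_j)}=\binom{l_j}{P_j}\big(Z(t_{j-1})+L(t_j)-L(t_{j-1})\big)+O(R^{0.3}),\qquad j=1,\dots,4.
\end{equation}
In case (iii), $P_4$ fixes the unit vector of the $H$ axis. For $\Theta\in\cP$, the corresponding fluid paths satisfy \eqref{lin} with no noise and no error.
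\end{lemma}
\begin{proof}
Up to $o(1)$, the number $x$ lies in $[53,89.5]$, $[-34,-6.5]$ or $I_\pm$, respectively. So $x$ stays away from the corners of $\psi$, and $|\psi(x)|\ge4$. The sets $S_j$ therefore depend only on the case, and \eqref{end} holds for them.

A species outside $S_j$ is of one of four kinds: it is in $A_j$, it is suppressed, it is a loser (for $j=1$), or it has depth of order $R$ throughout the phase. The last kind consists of the $d_i$ with $x_i>x$ in phase 2 and one register in phase 4. For each kind the increment of $Y_i$ over the phase is $O(R^{0.3})$.

Let $S$ be $S_j$ together with the arriving species, and let $\Delta$ denote increments over the phase. The rows of \eqref{Z} indexed by $S$ give
\[
r_S\Delta t-B_{SS_j}\Delta Y_{S_j}=(Z(t_{j-1})+\Delta L)_S+O(R^{0.3}).
\]
We claim that this square system for $(\Delta t,\Delta Y_{S_j})$ is invertible on $\cP$, and hence near $\cP$. Consider the homogeneous system. The arriving species has no inhibitor in $S_j$, so $\Delta t=0$. The components in $C_j$ then vanish. Every feedback loop of the network, other than those within a coin, passes through some $d_i$, through $m_2$, and through a register. So for $j\le3$ the remaining matrix is block triangular with diagonal blocks $1$ and $\Gamma$, and $\det\Gamma=5$. For $j=4$, the combination of rows in \eqref{zeta} gives $\Delta Y_{o_1}=0$, and the rest is again block triangular. This proves the claim.

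Solving the system and substituting in \eqref{Z} gives \eqref{lin}. The same computation is exact for fluid paths. In case (iii) we have $H\notin S$ for $j=4$, which gives the assertion on $P_4$.
\end{proof}

Apply $P_4P_3P_2P_1$ to the vector with $z_{c_2}=1$, with $z_G=g$ (or $z_H=h$ in case (iii)), and with all other entries zero. Divide the remaining register entry by the $c_2$ entry. This defines rational maps $f_0,f_1$ on $[0,34]$ in case (i), $F_0,F_1$ on $J$ in case (ii), and $\Phi$ on each of $I_\pm$ in case (iii). By \eqref{lin}, in the three cases,
\begin{equation}\label{noisy}
g'=f_{\kappa_2}(g^+)+O(R^{-0.4}),\qquad h'=F_{\kappa_2}(g)+O(R^{-0.4}),\qquad h'=\Phi(h)+O(R^{-0.4}).
\end{equation}
At $\Theta=\Theta_\theta$, formula \eqref{map} gives
\begin{equation}\label{base}
f_i(g)=32+\tfrac23\theta+i-\tfrac23g,\qquad F_i(g)=\tfrac23g-i-2,\qquad\Phi(h)=13-\mu|h-11|,
\end{equation}
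and in case (iii) the linear map $(R,z_H)\mapsto(t_4,R',z_H')$ is
\begin{equation}\label{base2}
(R,z_H)\mapsto\big(3R,\ R,\ 13R\mp\mu(z_H-11R)\big).
\end{equation}

\subsection{The Box of Parameters and the Radius}
For small $\eta>0$, modify $\Theta_\theta$ by setting
\[
b_{c_2m_1}=2\eta/3,\qquad b_{c_3m_1}=\eta/3,\qquad b_{c_3c_1}=2-11\eta.
\]
Let $U$ be the open box of all $\Theta$ such that $0<\theta<1$ and every other entry of $r$ and $B$ exceeds its modified value by an amount in $(0,\eta^2)$. All coefficients are strictly positive on $U$, and $U\subset\cP_{K\eta}$.

We take $\eta$ so small that the preceding lemmas apply on $U$. We also require that the maps $f_i,F_i,\Phi$, their first derivatives in the argument and in $\theta$, and the coefficients of the linear map in case (iii) differ from those given by \eqref{base} and \eqref{base2} by at most $10^{-4}$. In particular $f_i$ is a contraction of $[0,34]$ into the interior of $J$. We shall decrease $\eta$ finitely many more times, always independently of the noise.

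\begin{lemma}\label{radius}
For small $\eta$, $\Theta\in U$ and large $R$, every quiet cycle satisfies
\[
\big|\ln(R'/R)-\eta(h-10)\big|\le\eta/4.
\]
\end{lemma}
\begin{proof}
Let $Q=Z_{c_1}+Z_{c_2}+Z_{c_3}$. Use \eqref{Z} to compute the increment of $Q-3Z_{c_i}$ over $[0,t_1]$, $[t_1,t_2]$ and $[t_2,t_4]$, for $i=1,2,3$ respectively. The terms of order one cancel. By Lemma \ref{one}(2), the increments of $Q$ over these intervals are
\[
\eta\Delta Y_{m_1}-11\eta\Delta Y_{c_1},\qquad-\eta\Delta Y_{m_1},\qquad0,
\]
up to $O(\eta^2R+R^{0.6})$. The second expression is $O(R^{1/8})$, because $m_1$ is suppressed in phase 2. By Lemmas \ref{one}(1) and \ref{cycle}, the first is $\eta R(1+h-11+O(\epsilon))$. Choose $\epsilon$ small, then $\eta$ small, and then $R$ large.
\end{proof}

\subsection{The Coins}
\begin{lemma}\label{coins}
Let {\bf(A)} and {\bf(N)} hold. There is $\pi_0>0$, depending on the noise, such that for all $\Theta\in U$ and all section states of large radius:
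\begin{description}
\item[(1)] If $z_H>R^{1/4}$ and the cycle is quiet, the coins show $(0,0)$.
\item[(2)] With probability at least $1-R^{-2}$, the cycle is quiet and both coins show a value.
\item[(3)] With probability at least $\pi_0$, the cycle is quiet and the coins show $(0,0)$. If $H$ is empty, the same holds for every $\kappa\in\{0,1\}^2$.
\end{description}
\end{lemma}
\begin{proof}
We begin with two observations. Fix an intended loser $i$, and let $V$ be the corresponding function in Lemma \ref{hyp}(c).

\emph{Locking.} Suppose that at a time $s\le2R^{0.29}$ we have
\[
V(Z(s))+|Z(s)^-|\le E,\qquad Z_i(s)\ge K_0E+2/\delta,
\]
and that $|L(v)-L(s)|\le E+\delta(v-s)$ on $[s,t_1]$. By Lemma \ref{transfer}(2), $Z_i(t)\ge2/\delta+(t-s)/2$ up to and including the first time in $[s,t_1]$ at which $Z_i\le1/\delta$. So there is no such time, and $i$ is a loser.

\emph{Tossing.} Suppose that $V(Z(\tau))+|Z(\tau)^-|\le D$ at a stopping time $\tau\le R^{0.29}$, where $D$ is a constant. Take $E\ge D+2$ that is also at least the constant in Lemma \ref{noise}(2). Use Lemma \ref{noise}(3) to raise $Z_i$ by $K_0E+2/\delta+D+1$, with error at most $1$ in every coordinate. Then impose the bound of Lemma \ref{noise}(2) on the increments of $L$ for a time $R^{1/4}$. This event depends only on the increments of $L$ on $[\tau,\tau+2R^{1/4}]$, and its probability is at least some $\pi(D)>0$. In a quiet cycle the bound for longer increments is automatic, so locking applies. The two coins can be tossed simultaneously.

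(1) By \eqref{low}, $Z_H\ge1/\delta$ until time $s=R^{1/5}$. By Lemma \ref{hyp}(d), $Z_q(s)\ge s/3$ and $|Z_{C_1\cup\{p\}}(s)|\le K_0R^{1/20}$ for each coin. Locking applies with $E=R^{1/16}$.

(2) By (1) and Lemma \ref{noise}(1) we may assume $z_H\le R^{1/4}$. Consider one coin and the times $\tau_j=jR^{0.27}$, $1\le j\le R^{0.02}$. By Lemma \ref{noise}(2) and time reversal, with probability at least $1/2$ we have
\[
|L(\tau_j)-L(v)|\le D+\delta(\tau_j-v),\qquad \tau_j-R^{1/4}\le v\le\tau_j.
\]
In a quiet cycle this bound extends to $v\in[0,\tau_j]$. Then Lemma \ref{hyp}(e) and \eqref{low} bound $|Z_{C_1\cup\{H\}}|$, $|Z_p\wedge Z_q|$ and $|Z^-|$ at time $\tau_j$ by a constant. Toss the coin with the deeper of $p,q$ as intended loser. These attempts use disjoint time intervals, and the noise event required by each has conditional probability bounded below. All of them fail with probability at most $\exp(-cR^{0.02})$.

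(3) Let $D_*\ge1/\delta$ be a large constant. Put $D_j=2^{-j}z_{c_1}$ for $0\le j\le k$, where $D_k\in[D_*,2D_*)$. Let $\tau_j$ be the first time at which $Z_{c_1}\le D_j$. By Doob's inequality and the strong Markov property, the event
\[
\sup_{0\le v\le D_j}|L(\tau_j+v)-L(\tau_j)|\le D_j^{2/3}\qquad\text{for all }j<k\text{ with }\tau_j<\infty
\]
has probability at least $1-K\sum_jD_j^{-1/3}\ge1/2$. On this event we prove by induction that
\[
|Z(\tau_j)^-|\le D_j,\qquad D_j/4\le\tau_{j+1}-\tau_j\le D_j.
\]
Assume the first bound for $j$. Species $c_2$ has depth at least $R/2$ in the time range considered, and $c_1$ has depth at least $D_*$ before $\tau_{j+1}$. So row $c_1$ of \eqref{Z} and \eqref{inc} give
\[
|Z_{c_1}(\tau_j+v)-D_j+v|\le(K\eta+o(1))D_j\le D_j/8,\qquad v\le D_j\wedge(\tau_{j+1}-\tau_j).
\]
Here $K$ does not depend on the noise, and $o(1)\to0$ as $D_*\to\infty$. This proves the second bound, and \eqref{low} then gives the first bound for $j+1$.

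For $v\in[\tau_j,\tau_{j+1}]$ we have $|L(\tau_k)-L(v)|\le KD_j^{2/3}$, and $\tau_k-v\ge D_j/8$ if $j<k-1$. Hence $|L(\tau_k)-L(v)|\le E+\delta(\tau_k-v)$ on $[0,\tau_k]$, with $E$ independent of $R$. Also $R^{1/8}/8\le\tau_k\le4R^{1/8}$. Apply Lemma \ref{transfer}(1) on $[0,\tau_k]$ with $A=A_4$ and with the set $S_4$ that omits $G$ and contains $H$ exactly when $H$ is empty. At time $\tau_k$, the depths in $S_4\cup\{c_1\}$ and $|Z^-|$ are bounded by a constant $D$. Now toss both coins. The value $0$ needs no bound on $Z_H$, by Lemma \ref{hyp}(c). We may take $\pi_0=\pi(D)/4$.
\end{proof}

Call a cycle \emph{good} if both coins show a value and the conclusions of Lemmas \ref{one}, \ref{linear}, \ref{radius} and \ref{coins}(1) hold, including \eqref{noisy}. This event is determined at time $t_4\wedge4R$, so the strong Markov property applies between cycles. It has probability at least $1-R^{-2}$.

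\begin{remark}\label{facts}
Lemmas \ref{one}(3) and \ref{radius} give the following facts for good cycles of large radius.
\begin{description}
\item[(1)] Always $-11\eta\le\ln(R'/R)\le26\eta$. If $z_H\le R^{1/4}$, then $\ln(R'/R)\le-9\eta$. If $h\in I$, then $\eta/2\le\ln(R'/R)\le3\eta/2$.
\item[(2)] If $\kappa=(0,0)$, then $G$ is empty afterwards. If moreover $G$ was empty and $h\notin I$, then $|h'-11|\ge1/2$ and $h'\le14$. If $\kappa=(0,0)$, $G$ was empty and $|h-11|\ge1/2$, then both registers are empty afterwards.
\item[(3)] In case (i), $H$ is empty afterwards. In case (ii), $G$ is empty afterwards.
\end{description}
\end{remark}

\section{Ergodicity, Extinction, and the Absence of a Threshold}
\subsection{Two Sets of Parameters}
For a word $w=(w_1,\dots,w_{k+1})\in\{0,1\}^{k+1}$ with $k\ge1$, put
\[
h_w=F_{w_{k+1}}\circ f_{w_k}\circ\dots\circ f_{w_1}(0),\qquad \ell(w)=\inf\{j\ge0:\Phi^j(h_w)\notin I\}.
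\]
Both depend on $\Theta$. With $N_k=\lceil24(k+4)\pi_0^{-k-4}\rceil$, define
\begin{align*}
\cC&=\{\Theta\in U:\ \ell(w)\le k\ \text{ for all }k\ge1\text{ and all }w\in\{0,1\}^{k+1}\},\\
\cE&=\{\Theta\in U:\ \ell(w)\ge N_k\ \text{ for some }k\ge1\text{ and some }w\in\{0,1\}^{k+1}\}.
\end{align*}
The set $\cC$ does not depend on the noise.

\begin{lemma}\label{sets}
The set $\cE$ is open and dense in $U$. The set $\cC$ is relatively closed and nowhere dense, and $\Leb(\cC)\ge(1-1024\mu^{-2})\Leb(U)$.
\end{lemma}
\begin{proof}
Since $I$ is open, each condition $\ell(w)\ge j$ is open. So $\cE$ is open and $\cC$ is relatively closed. The two sets are disjoint.

For the maps \eqref{base}, the $\theta$-derivative of $f_{w_k}\circ\dots\circ f_{w_1}(0)$ is $\frac25(1-(-\frac23)^k)\ge\frac29$. Because the $f_i$ are contractions, the perturbation changes it by less than $10^{-3}$, uniformly in $w$. Hence
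\begin{equation}\label{trans}
\partial_\theta h_w\ge1/7\qquad\text{on }U,\text{ for all }w.
\end{equation}

Fix all coefficients except $\theta$. Fix $w$, and prescribe for each of $h_w,\dots,\Phi^{j-1}(h_w)$ one of the intervals $I_\pm$. By induction on $j$, the values of $\theta$ that realize this itinerary form an interval, on which $|\partial_\theta\Phi^{j-1}(h_w)|\ge(\mu/2)^{j-1}/7$. This interval has length at most $7(2/\mu)^j$. Take $j=k+1$ and sum over the $2^j$ words and $2^j$ itineraries. The excluded values of $\theta$ have measure at most $7\sum_{j\ge2}(8/\mu)^j\le1024\mu^{-2}$. Fubini's theorem gives the bound on $\Leb(\cC)$.

It remains to show that $\cE$ is dense. The map $\Phi$ has a fixed point $h_*\in I_+$ with $|\partial_\theta h_*|\le10^{-4}$. Let $J'=[18.5,20.5]+\frac25\theta$. For the maps \eqref{base},
\[
f_0(J')=[\tfrac{55}3,\tfrac{59}3]+\tfrac25\theta,\qquad f_1(J')=[\tfrac{58}3,\tfrac{62}3]+\tfrac25\theta,\qquad F_0(J')=[\tfrac{31}3,\tfrac{35}3]+\tfrac4{15}\theta.
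\]
So for every $\Theta\in U$ we have $J'\subset f_0(J')\cup f_1(J')$ and $h_*\in F_0(J')$. For each $k$ there is therefore a word with $w_{k+1}=0$ and $h_*\in F_0\circ f_{w_k}\circ\dots\circ f_{w_1}(J')$. For this word $|h_w-h_*|\le21(0.7)^k$. By \eqref{trans}, for large $k$ a change of $\theta$ of size $O(0.7^k)$ makes $h_w=h_*$. Then $\ell(w)=\infty$, and the new parameter lies in $\cE$.
\end{proof}

\subsection{Ergodicity}
The map $\Phi$ has orbits that stay in $I$ forever, and along them the radius grows. We first show that the noise removes the process from such orbits. Put $n_R=\ln R/\ln\mu$.

\begin{lemma}\label{escape}
Let $\Theta\in U$, and start from a section state with $h\in I$ and large radius $R$. With probability at least $1-R^{-1/8}$, a section state with $h\notin I$ is reached after at most $n_R$ cycles, all of them good.
\end{lemma}
\begin{proof}
Let $k=\lfloor n_R\rfloor$. The increments of $L$ after the first cycle are independent of the state at its end. Fix a realization of these increments that satisfies \eqref{mod}, and fix an itinerary in $\{I_+,I_-\}^k$. Consider the section states with radius in $[R/2,2R]$ whose first $k$ values of $h$, under this realization, follow the itinerary. All cycles involved are quiet, have radius in $[R/2,R^{1.01}]$, and are of type (iii).

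Compare two such solutions. Let $\Delta_t$, $\Delta_R$ and $\Delta$ be the differences of the starting times, of the radii and of the values of $z_H-11z_{c_2}$ at the start of corresponding cycles. By \eqref{mod}, $|L(t)-L(s)|\le R^{0.1}+R^{-0.05}|t-s|$. Subtract the two copies of \eqref{lin}, phase by phase, and absorb the terms that carry the factor $R^{-0.05}$. The noise and the errors then contribute
\[
O\big(R^{0.31}+R^{-0.05}(|\Delta_t|+|\Delta_R|+|\Delta|)\big)
\]
to the differences after one cycle. Suppose that
\begin{equation}\label{cone}
|\Delta|\ge|\Delta_t|+|\Delta_R|+R^{1/3}.
\end{equation}
By \eqref{base2}, the next differences are $\Delta_t+3\Delta_R$, $\Delta_R$ and $2\Delta_R\mp\mu\Delta$, each up to $|\Delta|/10$. So \eqref{cone} persists, and $|\Delta|$ is multiplied by at least $\mu/2$. Since $\mu\ge2^{40}$, after $k-1$ cycles $|\Delta|\ge cR^{1/3+39/40}$. This is impossible when both values of $h$ lie in $I$. Thus \eqref{cone} fails at the start, where $\Delta_t=0$.

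Let $\Sigma\subset\R^2$ be the set of pairs $(z_{c_2},z_H-11z_{c_2})$ of the states under consideration. Any two of its points satisfy $|\Delta|\le|\Delta_R|+R^{1/3}$. So the open $KR^{0.3}$-neighborhood of $\Sigma$ meets each vertical line in a set of diameter at most $2R^{1/3}$.

Now consider the first cycle. Let $t_j^*$ be the deterministic times given by \eqref{lin} without noise and error. If the cycle is quiet, then $|t_j-t_j^*|=O(R^{0.52})$, so $|L(t_j)-L(t_j^*)|=O(R^{0.28})$. Hence, up to $O(R^{0.3})$, $Z(t_4)$ is a fixed affine function of the independent increments $L(t^*_j)-L(t^*_{j-1})$. By Lemma \ref{linear}, the $H$ component of the last increment moves $(Z_{c_2},Z_H-11Z_{c_2})(t_4)$ vertically at unit speed. By Lemma \ref{noise}(5), this pair lies in $\Sigma$ with probability at most $KR^{-1/6}$. There are $2^k\le R^{1/40}$ itineraries, and $1/6-1/40>1/8$. Adding the probabilities that the noise bounds fail completes the proof.
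\end{proof}

\begin{theorem}\label{coex}
Let {\bf(A)} and {\bf(N)} hold. For every $\Theta\in\cC$, Eq.~\eqref{model} exhibits coexistence.
\end{theorem}
\begin{proof}
Call a section state a \emph{reset state} if $G$ is empty and $z_H\le R^{1/4}$. Put $\alpha=2\eta/\ln\mu$, which we may assume is less than $10^{-4}$. Define $\cV(z)=z_{c_2}$ on reset states and $\cV(z)=|z|^{1+\alpha}$ elsewhere. We shall find $c>0$ and, for each $z$ of large norm, a stopping time $\tau$ such that
\begin{equation}\label{drift}
\tau\le K\cV(z),\qquad\EE_z\cV(Z(\tau))\le(1-c)\cV(z).
\end{equation}

\emph{Reset states.} Start from a reset state of radius $R$. With probability at least $1-R^{-1}$, the first $\lfloor n_R\rfloor$ cycles are good. Their radii then lie in $[R^{0.99},R^{1.01}]$. We work on this event. Let $k$ be the number of consecutive initial cycles with $\kappa_1=1$.

If $k=0$, then $\psi(x)=o(1)$, and the first cycle ends in a reset state of radius at most $e^{-9\eta}R$. If $k\ge n_R/4$, then by Remark \ref{facts} the radius decreases geometrically to at most $Re^{-9\eta n_R/4}=R^{1-9\alpha/8}$.

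Suppose $1\le k<n_R/4$. Let $w$ list the values of $\kappa_2$ in the first $k+1$ cycles. These cycles multiply the radius by at most $e^{-9\eta(k+1)}$. By \eqref{noisy} and contraction, they end with $G$ empty and $h=h_w+O(R^{-1/3})\le21$. During the next $k+1$ iterations of $\Phi$ the error grows by a factor at most $(\mu+1)^{k+1}\le KR^{0.26}$, so it remains $o(1)$. If two consecutive values of $h$ lie in $I$, the first is at distance at least $1/(2\mu)$ from the boundary of $I$. Hence $k+2$ consecutive values in $I$ would force $\ell(w)\ge k+1$. As $\Theta\in\cC$, at most $k+1$ cycles start with $h\in I$. By Remark \ref{facts}(2), at most two further cycles lead to a reset state. By Lemma \ref{radius} they add at most $12\eta$ to $\ln R$. The total change of $\ln R$ is at most
\[
-9\eta(k+1)+\tfrac32\eta(k+1)+12\eta\le-3\eta.
\]

In each case the radii along the way sum to $O(R)$. Fix a large constant $K$. Let $\tau$ be the first time at which $Z$ is a reset state of radius at most $e^{-3\eta}R$, or $|Z|\le35R^{1-9\alpha/8}$, or $|Z|\ge KR$, or $t=KR$. On our event one of the first two alternatives occurs first. The jumps are bounded, so
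\[
\EE_z\cV(Z(\tau))\le e^{-3\eta}R+O\big(R^{(1-9\alpha/8)(1+\alpha)}\big)+O(R^{-1}R^{1+\alpha})=(e^{-3\eta}+o(1))R.
\]

\emph{Other states.} Let $\Lambda=|z|$. Let $\tau$ be the first time at which $|Z|\le\Lambda/2$, or $Z$ is a reset state, or $|Z|\ge\Lambda^{1+0.9\alpha}$, or $t=\Lambda^{1+0.9\alpha}$. We claim that one of the first two alternatives occurs first, with probability at least $1-\Lambda^{-1/9}$.

By Lemma \ref{return} we may suppose that a section state with radius of order $\Lambda$ is reached by time $K\Lambda$. While $G$ is not empty, $H$ is empty and each good cycle shrinks the radius by a factor $e^{-9\eta}$. So after a bounded number of cycles either $|Z|\le\Lambda/2$ or $G$ is empty. In the latter case Lemma \ref{escape} and Remark \ref{facts}(2) lead to a reset state after at most $n_R+2$ cycles, where $R\le K\Lambda$ is the current radius. Meanwhile the radius grows by a factor at most $Ke^{3\eta n_R/2}=KR^{3\alpha/4}$. Both the norm and the elapsed time are thus $O(\Lambda^{1+3\alpha/4}\ln\Lambda)$. The exceptional events have total probability $O(\Lambda^{-1/8})$, and the claim follows. Consequently
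\[
\EE_z\cV(Z(\tau))\le(\Lambda/2)^{1+\alpha}+K\Lambda^{1+0.9\alpha}+K\Lambda^{(1+\alpha)^2-1/9}\le\tfrac34\Lambda^{1+\alpha}.
\]

This proves \eqref{drift} outside a closed ball. Iterate these stopping times until one of them ends in the ball. By \eqref{drift}, the expected hitting time of the ball is at most $K\cV(z)$. By \eqref{inc}, $\EE_z\cV(Z(1))$ is bounded on the ball. So the expected time of the first return after time $1$ is bounded there as well. By Lemma \ref{noise}(4) the ball is a petite set, and the chain $(Z(kt_*))_{k\ge0}$ is irreducible.

We now use two results of Meyn and Tweedie. A process that hits a closed petite set almost surely from every point, with such a bound on the return time, is positive Harris recurrent \cite[Theorem 1.2]{mt1}. A positive Harris recurrent process with an irreducible skeleton chain converges in total variation to its unique invariant probability measure \cite[Theorem 6.1]{mt2}. The theorem follows.
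\end{proof}

\subsection{Extinction}
\begin{theorem}\label{ext}
Let {\bf(A)} and {\bf(N)} hold. For every $\Theta\in\cE$, Eq.~\eqref{model} exhibits extinction.
\end{theorem}
\begin{proof}
Fix $w\in\{0,1\}^{k+1}$ with $\ell(w)\ge N:=N_k$. From a section state of large radius $R$, perform the following \emph{trial}. It is abandoned at the end of the first cycle in which the coins differ from the prescription.
\begin{enumerate}
\item Run one cycle with $\kappa=(0,0)$. Then $G$ is empty.
\item Run cycles while $h\in I$. If $N$ of them occur, end the trial as a success.
\item Run two cycles with $\kappa=(0,0)$. By Remark \ref{facts}(2), both registers are then empty.
\item Run $k+1$ cycles with $\kappa=(1,w_1),\dots,(1,w_k),(0,w_{k+1})$. Each starts with $H$ empty.
\item Run $N$ more cycles, and end the trial as a success.
\end{enumerate}
A trial has at most $2N+k+4$ cycles, so all of them are good with probability $1-O(R^{-2})$. In that case every cycle of step 5 starts with $h\in I$, by \eqref{noisy} and because $I$ is open. At most $k+4$ cycles have prescribed coins. By Lemma \ref{coins}(3), success has probability at least $\pi_0^{k+4}-o(1)$.

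Let $\Delta$ be the change of $\ln R$ during the trial, with $\Delta=0$ if some cycle is not good. It is bounded uniformly in $R$, and by Remark \ref{facts}(1)
\[
\EE\Delta\ge\tfrac12\eta N\pi_0^{k+4}-11\eta(k+4)-o(1)\ge\eta.
\]
Hence there are $\beta\in(0,1)$, $c>0$ and $R_0$ such that $\EE e^{-\beta\Delta}\le1-2c$ for all section states with $R\ge R_0$.

Repeat the trials, and let $R_j$ be the radius after $j$ of them. Stop if a cycle is not good or if $R_j<R_0$. Let $\chi_j=R_j^{-\beta}$ before stopping, and $\chi_j=R_0^{-\beta}$ from then on. After enlarging $R_0$, we have before stopping
\[
\EE[\chi_{j+1}\mid\text{past}]\le(1-2c)\chi_j+KR_j^{-2}\le(1-c)\chi_j.
\]
So $(\chi_j)$ is a supermartingale, and the probability of ever stopping is at most $(R_0/R)^\beta$. This is at most $1/2$ if $R\ge R_*:=2^{1/\beta}R_0$. Also $\sum_j\EE[\chi_j;\text{not stopped by }j]<\infty$. Hence $R_j\to\infty$ a.s.\ on the event that we never stop. Throughout a good cycle of radius $R$, one of $c_1,c_2,c_3$ has depth at least $R/4$, by Lemma \ref{one}(1). Therefore the event $\Omega_0=\{\min_iX_i(t)\to0\}$ has probability at least $1/2$ from every section state with $R\ge R_*$.

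Now start from an arbitrary point and apply Lemmas \ref{return} and \ref{noise}(1) repeatedly. The norm halves at each repetition, so the error probabilities are summable. With probability at least $1/2$, the process reaches a section state with $R\ge R_*$ or a fixed large ball. The set of such section states has interior points. So by Lemma \ref{noise}(3) and a finite covering, it is reached from the ball with probability bounded below. Thus $\inf_z\PP_z(\Omega_0)>0$. By the Markov property and L\'evy's zero-one law, $\PP_{Z(j)}(\Omega_0)\to1_{\Omega_0}$ a.s.\ as $j\to\infty$. Hence $\PP_z(\Omega_0)=1$ for all $z$.
\end{proof}

\subsection{The Coexistence Region}
Taking $\mu$ large in Lemma \ref{sets} and applying Theorems \ref{coex} and \ref{ext}, we obtain the main result.

\begin{theorem}\label{main}
Let $n\ge25$ and $\epsilon>0$. There are a nonempty open box $U\subset(0,\infty)^n\times(0,\infty)^{n\times n}$ and a relatively closed, nowhere dense set $\cC\subset U$ with
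\[
\Leb(\cC)\ge(1-\epsilon)\Leb(U)
\]
such that the following holds for every noise $(\sigma,\gamma,\lambda)$ satisfying {\bf(A)} and {\bf(N)}, with $r$ given by \eqref{r}.
\begin{description}
\item[(1)] If $(r,B)\in\cC$, then Eq.~\eqref{model} has a unique invariant probability measure on $\R^n_+$, and the law of $X(t)$ converges to it in total variation from every point of $\R^n_+$.
\item[(2)] For $(r,B)$ in an open dense subset of $U$, we have $\min_iX_i(t)\to0$ a.s.\ from every point of $\R_+^n$.
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
Let $n\ge25$, and fix a noise satisfying {\bf(A)} and {\bf(N)}.
\begin{description}
\item[(1)] The set of parameters with coexistence does not agree with any open set up to a Lebesgue null set. In particular, there is no almost everywhere continuous function $\Xi$ such that, for almost every $\Theta$, coexistence holds if and only if $\Xi(\Theta)>0$.
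\item[(2)] There is a ball of parameters on which all entries of the vectors $B_{SS}^{-1}r_S$ and all invasion rates $r_i-B_{iS}B_{SS}^{-1}r_S$, $i\notin S$, have constant nonzero signs, and in which coexistence and extinction both occur with positive measure.
\end{description}
\end{corollary}
\begin{proof}
(1) Such an open set would meet $U$, because $\Leb(\cC)>0$. It would then meet $\cE$ in a nonempty open set, on which coexistence fails. For the second assertion, apply the first to the interior of $\{\Xi>0\}$.

(2) The listed quantities are finitely many nonzero rational functions. Their signs are nonzero and locally constant outside a closed null set. Take a small ball around a Lebesgue density point of $\cC$ in $U$ that lies outside this set.
\end{proof}

\section{Conclusions and Further Remarks}
For the competitive Lotka-Volterra model with environmental noise and jumps, we have found a set of parameters of positive measure for which all species coexist in a unique stationary regime, although arbitrarily small changes of the coefficients drive the community to the boundary almost surely. By the proof of Lemma \ref{sets}, it is enough to change one competition coefficient. For these communities no measurement of finite precision can certify coexistence. The critical parameters, which form a null set for at most three species, cannot be neglected in higher dimensions.

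The box $U$ is very small, and we make no claim about how common this behavior is in the whole parameter space. The number $25$ comes from the construction, and the least dimension in which the coexistence region has a boundary of positive measure remains open. We have also not classified the parameters in $U\setminus(\cC\cup\cE)$, where the probabilities of the coins should enter the answer. Finally, the fluid paths used here are those of reflecting Brownian motion in an orthant, so it is natural to ask whether the stability region of that process has the same structure.

\begin{thebibliography}{99}
\bibitem{bmyy} J. Bao, X. Mao, G. Yin and C. Yuan, Competitive Lotka-Volterra population dynamics with jumps, \emph{Nonlinear Anal.} 74 (2011), 6601--6616.
\bibitem{b} M. Bena\"{\i}m, Stochastic persistence, arXiv:1806.08450.
\bibitem{br} M. Bramson, A positive recurrent reflecting Brownian motion with divergent fluid path, \emph{Ann. Appl. Probab.} 21 (2011), 951--986.
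\bibitem{d} J. G. Dai, On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models, \emph{Ann. Appl. Probab.} 5 (1995), 49--77.
\bibitem{dw} P. Dupuis and R. J. Williams, Lyapunov functions for semimartingale reflecting Brownian motions, \emph{Ann. Probab.} 22 (1994), 680--702.
\bibitem{fms} E. Ferragu, A. Marguet and C. Smadi, Competitive Lotka-Volterra systems with random catastrophes: invasion fitnesses and reversal of the competitive hierarchy, arXiv:2610.29888.
\bibitem{f} S. Foss, Some open problems related to stability, arXiv:0909.0462.
\bibitem{gk} D. Gamarnik and D. Katz, Stability of Skorokhod problem is undecidable, arXiv:1007.1694.
\bibitem{hn} A. Hening and D. H. Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, \emph{Ann. Appl. Probab.} 28 (2018), 1893--1942.
\bibitem{hns} A. Hening, D. H. Nguyen and S. J. Schreiber, A classification of the dynamics of three-dimensional stochastic ecological systems, \emph{Ann. Appl. Probab.} 32 (2022), 893--931.
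\bibitem{hs} J. Hofbauer and S. J. Schreiber, To persist or not to persist?, \emph{Nonlinearity} 17 (2004), 1393--1406.
\bibitem{j} M. V. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, \emph{Comm. Math. Phys.} 81 (1981), 39--88.
\bibitem{ml} R. M. May and W. J. Leonard, Nonlinear aspects of competition between three species, \emph{SIAM J. Appl. Math.} 29 (1975), 243--253.
\bibitem{mt1} S. P. Meyn and R. L. Tweedie, Generalized resolvents and Harris recurrence of Markov processes, \emph{Contemp. Math.} 149 (1993), 227--250.
\bibitem{mt2} S. P. Meyn and R. L. Tweedie, Stability of Markovian processes II: continuous-time processes and sampled chains, \emph{Adv. Appl. Probab.} 25 (1993), 487--517.
\bibitem{ny} D. H. Nguyen and G. Yin, Coexistence and exclusion of stochastic competitive Lotka-Volterra models, \emph{J. Differential Equations} 262 (2017), 1192--1225.
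\bibitem{ro} J. Ramirez Osorio, Coexistence and extinction in stochastic Lotka-Volterra systems with Volterra-Lyapunov stable interactions, arXiv:2610.28174.
\bibitem{v} L. Videla, Strong stochastic persistence of some L\'evy-driven Lotka-Volterra systems, \emph{J. Math. Biol.} 84 (2022).
\end{thebibliography}
\end{document}
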